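\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{tikz}
\usepackage[font=small,labelsep=period]{caption}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,xcolor,enumitem}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{informaltheorem}{Main theorem (informal)}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Hol}{\operatorname{Holant}^{*}}
\newcommand{\Holant}{\operatorname{Holant}}
\newcommand{\PM}{\operatorname{pm}}
\newcommand{\shP}{\#\mathrm{P}}
\newcommand{\ot}{\otimes}
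\title{A Short Proof of the Dichotomy for\\ Real Symmetric Ternary Holant$^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Li's dichotomy for $\Hol(f)$, where $f$ is a real algebraic symmetric ternary signature on four colors. The original proof and its extensions to larger domains use Lie theory to identify the Zariski closure of a group of binary gadgets. We instead maximize the cubic of $f$ on the unit sphere. A maximizer either splits off a tractable block or yields a unary signature whose slice has a spectral gap and rank at least two. In the second case, a gadget with three copies of $f$ and long chains of slices make the number of perfect matchings of a cubic bipartite graph the leading term of a partition function. The same maximizer proves the criterion that $f$ is in the tractable class exactly when its squared slices commute. The proof uses no earlier dichotomy, works on every finite domain, and shows that two real algebraic unaries suffice for hardness.
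\end{abstract}

\section{Introduction}\label{sec:intro}

Mark some edges of a cubic graph on $2m$ vertices so that every vertex meets a marked edge. At least $m$ marks are needed, and the markings with exactly $m$ marks are the perfect matchings. If each mark costs a very small factor, the total weight of all markings therefore reveals the number of perfect matchings. This total is an example of a Holant sum, in which edges take colors and each vertex contributes a weight depending on the colors it sees. In $\Hol(f)$ all vertices of degree three use one symmetric weight function $f$, called a signature, while leaves may carry arbitrary unary weights. Which signatures $f$ can imitate the marking sum, and so count perfect matchings?

The complexity of $\Hol(f)$ was determined by Cai, Lu and Xia on two and three colors \cite{CLX,CLX3}. Cai and Ihm extended the three-color result to sets of symmetric signatures \cite{CI,CIcomplex}. On four colors, Liu, Fan and Cai \cite{LFC} found three tractable families of real signatures, all built from blocks on orthogonal lines and planes. They showed that every other $\{0,1\}$-valued signature is $\shP$-hard and conjectured the same for real values. Li \cite{Li4} proved the conjecture for real algebraic values, with finitely many real algebraic unaries in each hard case. The classification has since been obtained on all finite domains by Li \cite{LiAll}, as part of a theorem on sets of signatures, and independently by Liu and Meng \cite{LM}, who allow complex unaries.

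These three proofs share a plan. Attaching a unary $x$ to one leg of $f$ leaves a matrix $A_x$, called a slice. One determines the Zariski closure of a group generated by slices or by related gadgets, and then interpolates enough matrices to cut $f$ down to a small hard signature. In \cite{Li4} the group is found using the Gordan--Noether theorem, Wedderburn's theorem and a table of representations of semisimple Lie algebras, and hardness comes from the Boolean dichotomy. Both \cite{LiAll} and \cite{LM} use the Cartan--Kobayashi--Nagano classification of irreducible linear Lie algebras with nonzero second prolongation. Each also needs a further construction to cover signatures whose slices are all singular.

How much of this does the marking sum require? Suppose that a binary gadget $D$ has a simple largest eigenvalue $1$, with eigenvector $z$. A long chain $D^k$ is then the projection onto $z$ plus a very small remainder, which plays the role of a mark. If a ternary gadget $T$ satisfies $T(z,z,z)=0$, every vertex must meet a marked edge. The values of $T$ on two or three marked edges affect only an error term. So there is no need to restrict the domain or to know which matrices can be interpolated. It is enough to find one suitable vector $z$, and we find it from a maximum of the cubic of $f$ on the unit sphere.

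\subsection{Our Contribution}\label{sec:contribution}

We give a new proof of the main theorem of \cite{Li4}, including its matrix criterion and its restriction to real unaries (Theorem~\ref{thm:main}). The number of colors plays no role in the argument.

\begin{informaltheorem}
For a real algebraic symmetric ternary signature $f$ on any finite domain, $\Hol(f)$ has a polynomial-time algorithm when the squares of all real slices commute. In every other case, $f$ and two fixed real algebraic unaries can count the perfect matchings of cubic bipartite graphs.
\end{informaltheorem}

\begin{table}[ht]
\centering
\caption{Proofs of hardness for one real symmetric ternary signature.}
\label{tab:proofs}
\small
\begin{tabular*}{\linewidth}{@{\extracolsep{\fill}}lcll@{}}
\toprule
Work & Domain size & Structural tools & Unaries \\
\midrule
Li \cite{Li4} & 4 & Algebraic groups, representations & Finitely many, real \\
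Li \cite{LiAll} & Any & Algebraic groups, prolongations & Finitely many, real \\
Liu and Meng \cite{LM} & Any & Algebraic groups, prolongations & Finitely many, complex \\
\addlinespace
\textbf{This work} & Any & A maximum on the sphere & Two, real \\
\bottomrule
\end{tabular*}
\end{table}

Table~\ref{tab:proofs} compares the proofs. Several of our ingredients are known. The algorithm in Section~\ref{sec:tractable} is that of \cite{LFC,Li4}. Removing maximizers one at a time is a standard way to decompose an orthogonally decomposable tensor \cite{ZG}. The idempotents that come from maximizers, and their eigenvalues, have been studied in nonassociative algebra \cite{Tkachev,Fox}. Li uses a maximizer to identify the blocks once the squared slices are known to commute \cite[Theorem~3.1]{Li4}.

The closest precedent for our reduction is \cite[Theorem~5.1]{LM}. There Liu and Meng use a maximum on a sphere and spectral projections to count perfect matchings with a signature supported on the permutations of $X\ot Y\ot Y$, for orthogonal subspaces $X$ and $Y$. That theorem is the last step of their proof, and the earlier steps serve to produce such a signature. Our contribution is to see that a maximizer of the original cubic already suffices (Theorem~\ref{thm:pivot}), through a gadget that needs no condition on the support (Proposition~\ref{prop:matchings}).

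\section{Preliminaries and the dichotomy theorem}\label{sec:statement}

\paragraph{Counting problem.} A signature of arity $r$ on $[n]=\{1,\ldots,n\}$ is a function $[n]^r\to\C$. A grid over a set $\mathcal F$ of signatures is a finite multigraph in which each vertex $v$ has a signature $f_v\in\mathcal F$, whose arguments are the half-edges at $v$. Its value is
\begin{align*}
 Z=\sum_{\sigma\colon E\to[n]}\ \prod_v f_v(\sigma|_v),
\end{align*}
where $E$ is the edge set and $\sigma|_v$ lists the colors at $v$. Computing $Z$ exactly is the problem $\Holant(\mathcal F)$. In $\Hol(f)$ the set $\mathcal F$ consists of $f$ and the real algebraic unaries. As in \cite{Li4}, algorithms receive their unary weights in an arbitrary fixed real number field containing the values of $f$, and time is measured in bit operations. Hardness refers to polynomial-time Turing reductions, written $\le_T^p$.

\paragraph{Tensor notation.} Let $f$ be a real symmetric ternary signature on $[n]$. For $a,b,c\in\C^n$ define the trilinear form $F$, the cubic $p$, the slice $A_a$ and a commutative product $*$ by
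\begin{align*}
 F(a,b,c)=\sum_{j,k,l}f(j,k,l)\,a_jb_kc_l=b^TA_ac,\qquad p(a)=F(a,a,a),\qquad a*b=A_ab.
\end{align*}
Thus $F(a,b,c)=(a*b)^Tc$. Pinning one leg of $f$ with the unary $a$ gives the binary gadget $A_a$, and pinning a second leg with $b$ gives the unary gadget $a*b$. A chain of binary gadgets gives the product of their matrices. We write $M^\dagger$ for the conjugate transpose and $\|\cdot\|$ for the Hermitian norm and its operator norm. Since $f$ is real, $A_a^\dagger=A_{\bar a}$ and $\overline{a*b}=\bar a*\bar b$.

\begin{definition}[\cite{LFC,Li4}]\label{def:class}
We write $F\in\mathcal C_n$ if, in suitable orthonormal coordinates of $\R^n$, the cubic $p$ is a sum of \emph{line blocks} $ct^3$ and \emph{harmonic blocks} $c(s^3-3st^2)$ on disjoint sets of coordinates. Each block has its own real coefficient $c$, which may be zero.
\end{definition}

\begin{theorem}[Dichotomy]\label{thm:main}
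Let $f$ be a real algebraic symmetric ternary signature on $[n]$.
\begin{enumerate}
\item If $F\in\mathcal C_n$, then $\Hol(f)$ can be computed exactly in polynomial time.
\item If $F\notin\mathcal C_n$, there are real algebraic unaries $x,u$ such that $\Holant(\{f,x,u\})$ is $\shP$-hard. In particular $\Hol(f)$ is $\shP$-hard.
\item We have $F\in\mathcal C_n$ if and only if $A_a^2A_b^2=A_b^2A_a^2$ for all $a,b\in\R^n$.
\end{enumerate}
\end{theorem}

The case $n=4$ gives all of \cite[Theorem~2.2]{Li4}. When the condition in the third assertion holds, we say that $F$ has \emph{commuting squares}.

We use two external results. The first is the theorem of Dagum and Luby that computing the number $\PM(G)$ of perfect matchings of a $3$-regular bipartite graph $G$ is $\shP$-hard \cite[Theorem~6.2]{DL}. The second serves only to make constants algebraic. By the transfer principle for real closed fields \cite[Theorem~2.80]{BPR}, a nonempty subset of $\R^d$ defined by a first-order formula with real algebraic coefficients contains a point with algebraic coordinates.

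\section{The tractable class}\label{sec:tractable}

We include the known arguments for the class $\mathcal C_n$ to keep the proof complete.

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:main}]
By transfer, the basis and the coefficients in Definition~\ref{def:class} can be taken algebraic. A line block along $e$ is the tensor $c\,e^{\ot3}$. A harmonic block along $e,w$ is $\frac c2(e+iw)^{\ot3}+\frac c2(e-iw)^{\ot3}$. Hence
\begin{align*}
 f=\sum_{j=1}^r c_j\,a_j^{\ot3},\qquad r\le n,
\end{align*}
where the $a_j$ are distinct and $a_j^Ta_k\ne0$ only if $a_k=\bar a_j$.

The value of a grid is the product of the values of its components. A component with no ternary vertex is an inner product of two unaries. In any other component, expand $f$ at every ternary vertex. A term of the expansion assigns an index to each such vertex. It is a product of coefficients $c_j$, of factors $a_j^Ta_k$ for edges between ternary vertices, and of factors $a_j^Tq$ for edges ending at a unary $q$. In a nonzero term the index at one ternary vertex determines the indices at its ternary neighbors, and hence everywhere. So there are at most $n$ terms to evaluate. Each is a product of linearly many elements of a fixed number field and can be computed in polynomial time.
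\end{proof}

\begin{lemma}\label{lem:easy}
Every $F\in\mathcal C_n$ has commuting squares.
\end{lemma}

\begin{proof}
In the coordinates of Definition~\ref{def:class} all slices are block diagonal. On a harmonic block a slice has the form $c\left(\begin{smallmatrix}s&-t\\-t&-s\end{smallmatrix}\right)$, with square $c^2(s^2+t^2)I$. Thus every squared slice is a scalar on every block.
\end{proof}

\section{Structure at a maximum of the cubic}\label{sec:structure}

We now define the vector that drives the reduction. For $z\in\C^n$, let $H_z\subseteq\R^n$ be the span of the real and imaginary parts of $z$, and let
\begin{align*}
 K_z=\{y\in\C^n : z^Ty=\bar z^Ty=0\}
\end{align*}
be the complex span of $H_z^\perp$.

\begin{definition}\label{def:pivot}
A nonzero vector $z\in\C^n$ is a \emph{pivot} of $F$ if
\begin{enumerate}
\item $z*z=\bar z$, and either $z$ is real or $z*\bar z=0$;
\item the \emph{leak} $\ell(z)=\max\{\|A_zy\| : y\in K_z,\ \|y\|\le1\}$ is less than $1$.
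\end{enumerate}
\end{definition}

\begin{theorem}[Pivots outside the tractable class]\label{thm:pivot}
If $F\notin\mathcal C_n$, then $F$ has a pivot with positive leak, and $F$ does not have commuting squares. For algebraic $F$ the pivot can be chosen algebraic.
\end{theorem}

\subsection{Eigenvalues at a maximizer}

The first part of the next lemma is known; see \cite[Proposition~2.1]{Tkachev} and \cite{Fox}.

\begin{lemma}\label{lem:max}
Suppose that the maximum of $p$ on the real unit sphere is $1$, and let $e$ be any maximizer.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $e*e=e$, and the eigenvalues of $A_e$ on $e^\perp$ lie in $[-1,\frac12]$.
\item If $e*w=-w$ for a real unit vector $w\perp e$, then both vectors $-\frac12e\pm\frac{\sqrt3}2w$ are maximizers, and $w*w=-e$.
\item If $F$ has commuting squares, the eigenvalues of $A_e$ on $e^\perp$ lie in $\{0,-1\}$.
\end{enumerate}
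\end{lemma}

\begin{proof}
(a) The gradient $3\,e*e$ of $p$ at $e$ is a multiple of $e$, and $e^T(e*e)=1$. So $e*e=e$, and the symmetric matrix $A_e$ preserves $e^\perp$. Let $w\perp e$ be a real unit eigenvector with eigenvalue $\mu$. For $s^2+t^2=1$,
\begin{align}
 p(se+tw)=s^3+3\mu st^2+t^3p(w)\le1. \label{eq:circle}
\end{align}
Average over $t$ and $-t$ to get $3\mu s(1-s^2)\le1-s^3$. For $-1\le s<1$ this says $3\mu s(1+s)\le1+s+s^2$. Letting $s\to1$ gives $\mu\le\frac12$, and taking $s=-\frac12$ gives $\mu\ge-1$.

(b) With $\mu=-1$, $s=-\frac12$ and $t=\pm\frac{\sqrt3}2$, inequality \eqref{eq:circle} reads $1\pm\frac{3\sqrt3}8p(w)\le1$. Hence $p(w)=0$ and both points are maximizers. By (a), each equals its own square under $*$. Expanding this identity for $t=\frac{\sqrt3}2$ gives
\begin{align*}
 \tfrac14e+\tfrac{\sqrt3}2w+\tfrac34\,w*w=-\tfrac12e+\tfrac{\sqrt3}2w,
\end{align*}
so $w*w=-e$.

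(c) Let $w$ and $\mu$ be as in (a). The matrix $Q=A_{e+w}^2-A_e^2-A_w^2=A_eA_w+A_wA_e$ commutes with $A_e^2$. Since $A_e^2$ fixes $e$, it also fixes $Qe=(\mu^2+\mu)w$. Therefore $(\mu^2-1)(\mu^2+\mu)=0$, and (a) excludes $\mu=1$.
\end{proof}

\subsection{From a maximizer to a pivot}

A maximizer is itself a pivot unless its slice has the eigenvalue $-1$. In that case it belongs to an equilateral triangle of maximizers, and we average the triangle against the cube roots of unity.

\begin{lemma}\label{lem:onepivot}
Every nonzero $F$ has a pivot $z$, algebraic if $F$ is algebraic, with the following properties. The restriction of $F$ to $H_z$ is a line block or a harmonic block. If $F$ has commuting squares, then $\ell(z)=0$.
\end{lemma}

\begin{proof}
The cubic $p$ is odd and nonzero, so its maximum on the unit sphere is positive. Let $e$ be a maximizer. For algebraic $F$ we choose $e$ algebraic by transfer, and then $p(e)$ is algebraic too. If $z$ is a pivot of $F$ and $c>0$, then $z/c$ is a pivot of $cF$ with the same slice and the same leak. We may therefore assume $p(e)=1$.

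Suppose first that $-1$ is not an eigenvalue of $A_e$. By Lemma~\ref{lem:max}(a), the vector $z=e$ is a pivot, and $H_z$ is a line. If $F$ has commuting squares, Lemma~\ref{lem:max}(c) gives $\ell(z)=0$.

Otherwise choose a real unit vector $w\perp e$ with $e*w=-w$, algebraic if $F$ is, and put $z=(e+iw)/2$. By Lemma~\ref{lem:max},
\begin{align*}
 e*e=e,\qquad e*w=-w,\qquad w*w=-e.
\end{align*}
These products give $z*z=\bar z$, $z*\bar z=0$ and $p(se+tw)=s^3-3st^2$. They also show that the plane $H_z$ is closed under $*$. This plane contains the three maximizers
\begin{align*}
 e_0=e,\qquad e_1=-\tfrac12e+\tfrac{\sqrt3}2w,\qquad e_2=-\tfrac12e-\tfrac{\sqrt3}2w.
\end{align*}
Each $A_{e_j}$ preserves $H_z$ and hence $H_z^\perp$. Let $B_j$ be its restriction to $H_z^\perp\subseteq e_j^\perp$. By Lemma~\ref{lem:max}(a) the spectrum of $B_j$ lies in $[-1,\frac12]$, so $\|B_j+\frac14I\|\le\frac34$. With $\omega=\exp(2\pi i/3)$ we have $z=\frac13\sum_j\omega^je_j$ and $\sum_j\omega^j=0$. Thus
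\begin{align*}
 \ell(z)=\Bigl\|\frac13\sum_{j=0}^2\omega^j\bigl(B_j+\tfrac14I\bigr)\Bigr\|\le\frac34,
\end{align*}
and $z$ is a pivot. If $F$ has commuting squares, every $B_j$ is negative semidefinite by Lemma~\ref{lem:max}(c). Their sum is zero because $e_0+e_1+e_2=0$. Hence all three vanish and $\ell(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pivot}]
We use induction on $n$, the case $n=0$ being vacuous. Since $F\notin\mathcal C_n$, it is nonzero. Take $z$ from Lemma~\ref{lem:onepivot}. If $\ell(z)>0$, that lemma gives both conclusions.

If $\ell(z)=0$, then $z*y=0$ for every $y\in H_z^\perp$. Taking real and imaginary parts gives $h*y=0$ for all $h\in H_z$. So $F$ has no mixed terms and is the orthogonal sum of a block on $H_z$ and a form $F'$ on $H_z^\perp$. The form $F'$ is not a sum of blocks, since $F$ is not. If $F$ is algebraic, so is $F'$ in an algebraic orthonormal basis of $H_z^\perp$. By induction $F'$ has a pivot with positive leak and two squared slices that do not commute. For $a\in K_z$, the slice of $F$ at $a$ is the slice of $F'$ extended by zero on $H_z$. The same pivot and the same two slices therefore work for $F$.
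\end{proof}

\section{Hardness}\label{sec:hardness}

In Sections~\ref{sec:matchings} and~\ref{sec:real}, $f$ is algebraic and $z$ is an algebraic pivot with positive leak. We first allow $z$ and $\bar z$ as unaries and then replace them by one real unary.

\subsection{Perfect matchings as the leading term}\label{sec:matchings}

\begin{proposition}\label{prop:matchings}
There is a real algebraic unary $x$ such that $\Holant(\{f,x,z,\bar z\})$ is $\shP$-hard.
\end{proposition}

The proof uses the two gadgets in Figure~\ref{fig:gadgets}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,
  wire/.style={line width=.65pt},
  vtx/.style={circle,draw,line width=.65pt,inner sep=0pt,minimum size=5.5mm},
  leaf/.style={draw,rounded corners=1pt,inner sep=2pt,minimum size=4.5mm},
  gad/.style={draw,dashed,rounded corners=2pt,minimum size=7mm}]
  \node[vtx] (l) at (-1.2,0) {$f$};
  \node[vtx] (m) at (0,0) {$f$};
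  \node[vtx] (r) at (1.2,0) {$f$};
  \node[leaf] (px) at (0,.95) {$x$};
  \node[leaf] (pz) at (1.2,.95) {$z$};
  \node (a) at (-2.2,.5) {$a$};
  \node (b) at (-2.2,-.5) {$b$};
  \node (c) at (2.25,0) {$c$};
  \draw[wire] (l)--(m) (m)--(r) (m)--(px) (r)--(pz) (l)--(a) (l)--(b) (r)--(c);
  \node at (0,-1.1) {(a) The vertex gadget $T$};
  \begin{scope}[xshift=7.2cm]
    \node[gad] (t) at (-3.1,0) {$T$};
    \node[vtx] (f1) at (-2,0) {$f$};
    \node[vtx] (f2) at (-1,0) {$f$};
    \node (dots) at (0,0) {$\cdots$};
    \node[vtx] (f3) at (1,0) {$f$};
    \node[vtx] (f4) at (2,0) {$f$};
    \node[gad] (tb) at (3.1,0) {$\bar T$};
    \node[leaf] (q1) at (-2,.95) {$\bar z$};
    \node[leaf] (q2) at (-1,.95) {$z$};
    \node[leaf] (q3) at (1,.95) {$\bar z$};
    \node[leaf] (q4) at (2,.95) {$z$};
    \draw[wire] (t)--(f1) (f1)--(f2) (f2)--(dots) (dots)--(f3) (f3)--(f4) (f4)--(tb)
      (f1)--(q1) (f2)--(q2) (f3)--(q3) (f4)--(q4);
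    \node at (0,-1.1) {(b) The chain $D^k$ on an edge};
  \end{scope}
\end{tikzpicture}
\caption{Each vertex of a cubic bipartite graph becomes $T$ or its conjugate, according to its side. Each edge becomes a chain of $2k$ slices.}
\label{fig:gadgets}
\end{figure}

\paragraph{The edge gadget.} Put
\begin{align*}
 D=A_{\bar z}A_z=A_z^\dagger A_z,\qquad \Pi=\frac{z\bar z^T}{\|z\|^2},\qquad R=D-\Pi.
\end{align*}
We have $Dz=\bar z*\bar z=z$, so $Rz=0$. If $z$ is not real, then $z*\bar z=0$. This gives $D\bar z=0$ and $\bar z^T\bar z=F(z,z,\bar z)=0$, so $R\bar z=0$ as well. Thus the Hermitian matrix $R$ vanishes on $z$ and $\bar z$. On their Hermitian orthogonal complement $K_z$ it satisfies $y^\dagger Ry=\|A_zy\|^2$. It follows that $R$ is positive semidefinite, that its norm $\rho=\ell(z)^2$ lies strictly between $0$ and $1$, and that
\begin{align}
 D^k=\Pi+R^k\qquad(k\ge1). \label{eq:chain}
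\end{align}
Let $v\in K_z$ be a unit eigenvector of $R$ with eigenvalue $\rho$. The space $K_z$ has a basis of real algebraic vectors. Choose $x$ in this basis with $v^\dagger x\ne0$. Then $x^T\Pi=0$, and
\begin{align}
 \lambda_k:=\frac{x^TR^{k+2}x}{\|z\|^4}\ge\gamma\rho^k,\qquad\text{where }\gamma=\frac{|v^\dagger x|^2\rho^2}{\|z\|^4}>0. \label{eq:lower}
\end{align}

\paragraph{The vertex gadget.} Three copies of $f$ realize the ternary signature with trilinear form
\begin{align*}
 T(a,b,c)=F(a*b,\;x,\;c*z).
\end{align*}
Since $f$ and $x$ are real, replacing the pin $z$ by $\bar z$ realizes the conjugate signature $\bar T$. If one argument of $T$ is $y$ and the other two are $z$, then $a*b$ and $c*z$ are $z*y$ and $\bar z$ in some order. The value is $F(x,\bar z,z*y)=x^TDy$ in all three cases. As $x^T\Pi=0$, we obtain
\begin{align}
 T(y,z,z)=T(z,y,z)=T(z,z,y)=x^TRy\qquad(y\in\C^n). \label{eq:vertex}
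\end{align}
By conjugation, $\bar T$ has the value $y^TRx$ when one argument is $y$ and the other two are $\bar z$. In particular, $T(z,z,z)=\bar T(\bar z,\bar z,\bar z)=0$.

\begin{proof}[Proof of Proposition~\ref{prop:matchings}]
Let $G$ be a $3$-regular bipartite graph with $m\ge1$ vertices on each side and edge set $E$, so that $|E|=3m$. Place $T$ at the left vertices and $\bar T$ at the right vertices, assigning the three ports arbitrarily. On every edge place the chain $D^k$, with its row index at the left end. Let $Z_k$ be the value of this grid. The value is linear in the matrix on each edge, so \eqref{eq:chain} gives
\begin{align*}
 Z_k=\sum_{S\subseteq E}Z_k(S),
\end{align*}
where $Z_k(S)$ has $R^k$ on the edges in $S$ and $\Pi$ on the others. Placing $\Pi$ on an edge amounts to cutting the edge, pinning its left end with $z$ and its right end with $\bar z$, and multiplying by $\|z\|^{-2}$. There are three kinds of sets $S$.
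\begin{enumerate}
\item Some vertex meets no edge of $S$. This vertex contributes the factor $T(z,z,z)$ or its conjugate, so $Z_k(S)=0$.
\item The set $S$ is a perfect matching. Cutting the other $2m$ edges leaves $m$ separate pieces. By \eqref{eq:vertex}, each piece has the value $(x^TR)R^k(Rx)$, whichever ports it uses. Hence $Z_k(S)=\lambda_k^m$.
\item The set $S$ meets every vertex and is not a perfect matching, so $|S|\ge m+1$. The entries of $\Pi$ have modulus at most $1$ and those of $R^k$ at most $\rho^k$. Let $\tau$ bound the moduli of the entries of $T$. Summing over the colors of the $6m$ half-edges of $G$ gives $|Z_k(S)|\le n^{6m}\tau^{2m}\rho^{k(m+1)}$.
\end{enumerate}
There are at most $8^m$ sets of the third kind. With \eqref{eq:lower} we get
\begin{align*}
 \left|\frac{Z_k}{\lambda_k^m}-\PM(G)\right|\le C^m\rho^k,\qquad\text{where }C=\frac{8n^6\tau^2}{\gamma}.
\end{align*}
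The constants $C$ and $\rho<1$ depend on neither $G$ nor $k$. Fix a positive integer $k_0$ with $C\rho^{k_0}\le\frac14$ and take $k=k_0m$. The error is then at most $\frac14$, and the grid has $O(m^2)$ vertices. One query gives $Z_k$. The quotient $Z_k/\lambda_k^m$ lies in a fixed number field and has polynomial bit length, so we can approximate it within $\frac18$ in polynomial time. The nearest integer is $\PM(G)$. The theorem of Dagum and Luby completes the proof.
\end{proof}

\subsection{Replacing the pivot by a real unary}\label{sec:real}

A nonreal pivot is removed by ordinary interpolation in one variable.

\begin{lemma}\label{lem:real}
There is a real algebraic unary $u$ with $\Holant(\{f,x,z,\bar z\})\le_T^p\Holant(\{f,x,u\})$.
\end{lemma}

\begin{proof}
If $z$ is real, take $u=z$. Otherwise, for $\beta\in\C$ let $[\beta]$ denote the real vector $\beta z+\bar\beta\bar z$. The identities $z*z=\bar z$ and $z*\bar z=0$ give $[\beta]*[\beta']=[\,\overline{\beta\beta'}\,]$. Put $\alpha=2+i$ and $u=[\alpha]$. Then
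\begin{align*}
 (u*u)*(u*[\beta])=[\alpha^3\beta].
\end{align*}
Starting from $\beta=\alpha$, we obtain for each $j\ge0$ a gadget over $\{f,u\}$ of size $O(j+1)$ that realizes
\begin{align*}
 u_j=[\alpha^{3j+1}]=\alpha^{3j+1}\bigl(z+\theta^{3j+1}\bar z\bigr),\qquad\text{where }\theta=\frac{\bar\alpha}{\alpha}=\frac{3-4i}5.
\end{align*}
The only roots of unity in $\mathbb Q(i)$ are $\pm1$ and $\pm i$, so the powers of $\theta$ are distinct.

Given a grid over $\{f,x,z,\bar z\}$, first replace each $\bar z$ by the gadget $z*z$. Suppose that $z$ now occurs $d$ times. Substituting $z+t\bar z$ for all these occurrences turns the value into a polynomial $P(t)$ of degree at most $d$. Substituting the gadget for $u_j$ instead gives a grid over $\{f,x,u\}$ with value $\alpha^{(3j+1)d}P(\theta^{3j+1})$. The queries for $j=0,\ldots,d$ determine $P$, and hence the required value $P(0)$. All numbers involved lie in a fixed number field and have polynomial bit length.
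\end{proof}

\subsection{Completion of the dichotomy}\label{sec:assembly}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
The first assertion was proved in Section~\ref{sec:tractable}. If $F\notin\mathcal C_n$, Theorem~\ref{thm:pivot} supplies an algebraic pivot with positive leak. Proposition~\ref{prop:matchings} and Lemma~\ref{lem:real} then give the second assertion. The two directions of the third assertion are Lemma~\ref{lem:easy} and Theorem~\ref{thm:pivot}.
\end{proof}

The later paper \cite{LiAll} also treats planar grids, transcendental weights and sets of signatures. We do not reprove those extensions. In particular, our reduction says nothing about planar grids, since perfect matchings of planar graphs can be counted in polynomial time.

\appendix
\section{Two concrete pivots on four colors}\label{app:examples}

These examples illustrate the two kinds of pivot and are not used in the proof.

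\paragraph{A real pivot.} Let $f$ be $1$ on triples of distinct colors and $0$ elsewhere, so that $f$ counts proper edge colorings. For $z=\frac16(1,1,1,1)^T$ we have $A_z=\frac13(J-I)$, where $J$ is the all-ones matrix. This slice fixes $z$ and acts as $-\frac13$ on $z^\perp$. Thus $z$ is a pivot with leak $\frac13$. With $x=(1,-1,0,0)^T$, each matched edge in Proposition~\ref{prop:matchings} has weight $\lambda_k=2\cdot9^{-k}$.

\paragraph{A nonreal pivot.} Write points of $\R^4$ as $(s,t)$ with $t\in\R^3$, and let $p=s^3-3s\|t\|^2$. Then $(s,t)*(s,t)=(s^2-\|t\|^2,-2st)$. The nonzero real solutions of $y*y=y$ are $(1,0)$ and the points with $s=-\frac12$ and $\|t\|^2=\frac34$. The slice at each of them has the eigenvalue $-1$, so there is no real pivot. For $z=\frac12(1,i,0,0)^T$, the slice $A_z$ acts as $-\frac12$ on the last two coordinates, and $z$ is a pivot with leak $\frac12$. Section~\ref{sec:hardness} gives hardness with the two unaries $x=(0,0,1,0)^T$ and $u=(2,-1,0,0)^T$.

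\end{document}
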